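\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Dih}{\mathrm{D}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Transitive groups in which every derangement has order $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove that a finite transitive $p$-group whose derangements all have order $p$ has exponent bounded in terms of $p$. This answers a question of Mann and Praeger (Problem~15.95 of the Kourovka Notebook). For an arbitrary finite transitive group with this property, we show that the Sylow $p$-subgroups have bounded exponent and that the largest normal $p$-subgroup is either transitive or of bounded index. For $p=3$ we give a complete characterization.

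\textit{Key words:} derangements; transitive $p$-groups; splitting automorphisms

\textit{MSC2020:} 20B05, 20D15, 20D45
\end{abstract}

\section{Introduction}

A \emph{derangement} of a set $\Omega$ is a permutation of $\Omega$ that fixes no point. Groups and sets are finite throughout, and $p$ denotes a prime. By a theorem of Jordan, every transitive group of degree at least $2$ contains a derangement. We call such a group a \emph{$\D_p$-group} if all of its derangements have order $p$. A quantity is \emph{$p$-bounded} if it is bounded above by a function of $p$ alone. We write $\exp(G)$ for the exponent of a group $G$, and $O_p(G)$ for its largest normal $p$-subgroup.

Nontrivial transitive groups of exponent $p$ are obviously $\D_p$-groups. In their work on permutation groups of minimal movement, Mann and Praeger~\cite{MP} showed that there are no other examples among $p$-groups when $p$ is $2$ or $3$. For larger primes they posed the following problem, which is recorded as~\cite[Problem~15.95]{Kourovka}.

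\begin{question}\label{q:MP}
If every derangement in a transitive $p$-group $G$ has order $p$, must the exponent of $G$ be $p$-bounded?
\end{question}

To our knowledge, no bound has been available for any $p\geqslant5$. Such a group has a subgroup of index $p$ outside which all elements have order $p$, but this alone places no restriction on the exponent (Example~\ref{ex:maxclass}). Our first result gives a positive answer for every prime. Here $h(p)$ is Higman's function and $k(p)$ is a constant due to Khukhro; both are introduced in Subsection~\ref{sub:splitting}.

\begin{theorem}\label{thm:pgroup}
Let $G$ be a transitive $p$-group in which every derangement has order $p$. Then $\exp(G)\leqslant p^{h(p)+k(p)}$.
\end{theorem}

The proof is short. It combines an observation about abelian normal subgroups with a deep theorem of Khukhro~\cite{Khukhro93} on splitting automorphisms. We do not decide the stronger question of whether $\exp(G)$ always equals $p$ when $p\geqslant5$.

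The $\D_p$-groups that are not $p$-groups have also been studied. Isaacs, Keller, Lewis and Moret\'o~\cite{IKLM} proved that a $\D_2$-group is either an elementary abelian $2$-group or a Frobenius group whose kernel is an elementary abelian $2$-group. For arbitrary $p$, the primitive case was treated by Burness and Tong-Viet~\cite{BT}. The next two theorems need no primitivity assumption. They divide the $\D_p$-groups according to whether $O_p(G)$ is transitive.

\begin{theorem}\label{thm:transitive}
Let $G$ be a permutation group of degree at least $2$ such that $O_p(G)$ is transitive, and let $P$ be a Sylow $p$-subgroup of $G$. Then $G$ is a $\D_p$-group if and only if $P$ is a $\D_p$-group and every two-point stabilizer in $G$ is a $p$-group.
\end{theorem}

The condition on two-point stabilizers appears in~\cite{BT} for primitive affine groups.

\begin{theorem}\label{thm:intransitive}
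Let $G$ be a $\D_p$-group such that $O_p(G)$ is intransitive. Then both $|G:O_p(G)|$ and $\exp(G)$ are $p$-bounded.
\end{theorem}

Groups as in Theorem~\ref{thm:intransitive} exist for every odd prime (Example~\ref{ex:code}). Together, the three theorems extend the answer to Question~\ref{q:MP} to all transitive groups.

\begin{corollary}\label{cor:all}
Let $G$ be a $\D_p$-group of degree $n$. Then the following hold.
\begin{itemize}
\item[(a)] The Sylow $p$-subgroups of $G$ have $p$-bounded exponent.
\item[(b)] The largest divisor of $n$ coprime to $p$ is $p$-bounded.
\item[(c)] If $n$ is not a power of $p$, then $\exp(G)$ is $p$-bounded.
\item[(d)] If $O_p(G)=1$, then $|G|$ is $p$-bounded.
\end{itemize}
\end{corollary}

The hypothesis on $n$ in part~(c) cannot be dropped (Example~\ref{ex:affine}). For $p=3$ the exceptions can be listed, and we obtain a counterpart of the theorem of~\cite{IKLM}.

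\begin{theorem}\label{thm:three}
A transitive group $G$ of degree at least $2$ is a $\D_3$-group if and only if one of the following holds.
\begin{itemize}
\item[(a)] $O_3(G)$ is transitive, the Sylow $3$-subgroups of $G$ have exponent $3$, and every two-point stabilizer in $G$ is a $3$-group.
\item[(b)] $G$ is $\A_4$ or $\A_5$ in its transitive action of degree $6$.
\end{itemize}
\end{theorem}

Section~\ref{sec:prelim} collects the results that we quote, some examples and some elementary lemmas. Theorem~\ref{thm:pgroup} is proved in Section~\ref{sec:pgroups}, Theorems~\ref{thm:transitive} and~\ref{thm:intransitive} and Corollary~\ref{cor:all} in Section~\ref{sec:general}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}. Theorems~\ref{thm:pgroup} and~\ref{thm:transitive} are independent of the classification of finite simple groups. The other results depend on it through~\cite{BT}.

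\section{Preliminaries}\label{sec:prelim}

Groups act on the right, and commutators are left-normed. The terms of the upper central series of a group $H$ are denoted by $Z_i(H)$, and $H^m$ is the subgroup generated by the $m$th powers in $H$.

Let $G$ be transitive on $\Omega$. For a $G$-invariant partition $\Sigma$ of $\Omega$, the group induced on $\Sigma$ is $G^\Sigma$. For a normal subgroup $N$ of $G$, the partition into $N$-orbits is $\Omega/N$. The set of fixed points of $g\in G$ is $\Fix(g)$. Two facts will be used without comment. A nonidentity central element of a transitive permutation group is a derangement. If $x$ and $y$ commute and have coprime orders, then both are powers of $xy$, so that $\Fix(xy)=\Fix(x)\cap\Fix(y)$.

\subsection{Splitting automorphisms}\label{sub:splitting}

An automorphism $\varphi$ of a group $K$ is a \emph{splitting automorphism of order $p$} if $\varphi^p=1$ and
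\[
y\,y^\varphi y^{\varphi^2}\cdots y^{\varphi^{p-1}}=1\quad\text{for all }y\in K.
\]
The identity automorphism is allowed. Note that any $y\in K$ fixed by $\varphi$ satisfies $y^p=1$. We need three known theorems. The first rests on earlier work of Hughes and Thompson.

\begin{theorem}[Kegel~\cite{Kegel}]\label{thm:Kegel}
A finite group with a splitting automorphism of prime order is nilpotent.
\end{theorem}

\begin{theorem}[Higman~\cite{Higman}]\label{thm:Higman}
There is a function $h$ such that every nilpotent group with a fixed-point-free automorphism of prime order $p$ has class at most $h(p)$.
\end{theorem}

We take $h(p)$ to be the least such bound. It is classical that $h(3)=2$. The third theorem is derived from Khukhro's solution~\cite{Khukhro86} of the analogue of the restricted Burnside problem for splitting automorphisms.

\begin{theorem}[Khukhro~\cite{Khukhro93}]\label{thm:Khukhro}
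For every prime $p$ there are integers $k(p)$ and $l(p)$ with the following property. If $K$ is a finite $p$-group with a splitting automorphism of order $p$, then
\begin{itemize}
\item[(a)] $K^{p^{k(p)}}$ is nilpotent of class at most $h(p)$;
\item[(b)] $[y_1,\dots,y_{h(p)+1}]^{p^{l(p)}}=1$ for all $y_1,\dots,y_{h(p)+1}\in K$.
\end{itemize}
\end{theorem}

From now on we abbreviate $h(p)$, $k(p)$ and $l(p)$ to $h$, $k$ and $l$.

\subsection{Quotient actions}

Splitting automorphisms arise from $\D_p$-groups as follows.

\begin{lemma}\label{lem:quotient}
Let $G$ be a $\D_p$-group on $\Omega$, let $\Sigma$ be a $G$-invariant partition with at least two parts, and let $K$ be the kernel of $G$ on $\Sigma$. Then the following hold.
\begin{itemize}
\item[(a)] $G^\Sigma$ is a $\D_p$-group.
\item[(b)] If $x\in G$ induces a derangement of $\Sigma$, then conjugation by $x$ is a splitting automorphism of order $p$ of $K$.
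\item[(c)] $K$ is nilpotent.
\end{itemize}
\end{lemma}

\begin{proof}
An element that fixes no part of $\Sigma$ fixes no point of $\Omega$, and so has order $p$. This proves~(a). If $x$ is such an element and $y\in K$, then $yx^{-1}$ is another. Hence $x^p=1$ and
\[
1=(yx^{-1})^p=y\,y^xy^{x^2}\cdots y^{x^{p-1}}x^{-p},
\]
which proves~(b). Such an element $x$ exists by Jordan's theorem, so (c) follows from Theorem~\ref{thm:Kegel}.
\end{proof}

Burness and Tong-Viet showed that a primitive group whose derangements are all $p$-elements is affine or almost simple, and they tabulated the almost simple examples. We use only the following consequence of their results.

\begin{theorem}[Burness and Tong-Viet~\cite{BT}]\label{thm:BT}
A primitive $\D_p$-group is affine or almost simple. For each $p$ there are only finitely many almost simple primitive $\D_p$-groups. For $p=3$ the only one is $\A_5$ of degree $6$.
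\end{theorem}

\subsection{Examples}

\begin{example}\label{ex:maxclass}
Let $\omega$ be a primitive complex $p$th root of unity, let $A$ be the additive group of $\mathbb{Z}[\omega]/(p^j)$, and let $x$ be an element of order $p$ acting on $A$ as multiplication by $\omega$. Since $1+\omega+\dots+\omega^{p-1}=0$, every element of $A\rtimes\langle x\rangle$ outside $A$ has order $p$. However, $A$ has exponent $p^j$.
\end{example}

\begin{example}\label{ex:affine}
The derangements in $\AGL_1(p^d)$ are the nonidentity translations. So this is a $\D_p$-group of degree $p^d$, and its exponent is divisible by $p^d-1$.
\end{example}

\begin{example}\label{ex:code}
Let $p$ be odd, and let $V$ be the group of vectors of even weight in $\mathbb{F}_2^p$, with coordinates indexed by $\mathbb{Z}_p$. Define permutations of $\mathbb{Z}_p\times\mathbb{F}_2$ by
\[
(i,\varepsilon)^v=(i,\varepsilon+v_i)\quad(v\in V),\qquad(i,\varepsilon)^x=(i+1,\varepsilon),
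\]
and put $G=V\rtimes\langle x\rangle$. Every $v\in V$ has a zero coordinate, and hence a fixed point. The $p$ cyclic shifts of $v$ sum to zero, so every element outside $V$ has order $p$. Thus $G$ is a $\D_p$-group of degree $2p$ with $O_p(G)=1$. For $p=3$ it is $\A_4$.
\end{example}

\subsection{Three lemmas on centres}

The first lemma is standard.

\begin{lemma}\label{lem:centre}
If $\exp(Z(H))$ divides $e$, then $\exp(Z_i(H))$ divides $e^i$ for all $i\geqslant1$.
\end{lemma}

\begin{proof}
We show by induction that $Z_i(H)/Z_{i-1}(H)$ has exponent dividing $e$. Let $y\in Z_{i+1}(H)$ and $g\in H$. Then $[y,g]\in Z_i(H)$, so $[y^e,g]\equiv[y,g]^e\equiv1$ modulo $Z_{i-1}(H)$. Hence $y^e\in Z_i(H)$.
\end{proof}

In the presence of a splitting automorphism, the centre controls the exponent even though the nilpotency class need not be bounded.

\begin{lemma}\label{lem:splitcentre}
Let $N$ be a $p$-group with a splitting automorphism of order $p$, and let $e=\exp(Z(N))$. Then $\exp(N)$ divides $p^{k+hl}e^{h^2}$.
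\end{lemma}

\begin{proof}
Put $L=N^{p^k}$ and $A=Z(L)$. As $A$ is abelian and normal in $N$, the map $a\mapsto[a,y]$ is an endomorphism of $A$ for each $y\in N$. Theorem~\ref{thm:Khukhro}(b) therefore gives
\[
[a^{p^l},y_1,\dots,y_h]=[a,y_1,\dots,y_h]^{p^l}=1
\]
for all $a\in A$ and $y_1,\dots,y_h\in N$. Thus $A^{p^l}\leqslant Z_h(N)$, and $\exp(A)$ divides $p^le^h$ by Lemma~\ref{lem:centre}. By Theorem~\ref{thm:Khukhro}(a) we have $L=Z_h(L)$, so a second application of Lemma~\ref{lem:centre} shows that $\exp(L)$ divides $(p^le^h)^h$. Finally, $\exp(N/L)$ divides $p^k$.
\end{proof}

The last lemma iterates a familiar covering argument.

\begin{lemma}\label{lem:cover}
Let $G$ act transitively on $\Delta$, and let $R$ be a normal subgroup with at most $b$ orbits. Suppose that every element of $R$ fixes a point of $\Delta$, and that the group induced by $R$ on $\Delta$ is nilpotent of class at most $c$. Then the $R$-orbits have length at most $b^c$.
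\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. We may assume that $G$ is faithful. The subgroup $Z=Z(R)$ is normal in $G$, so its orbits have a common length $m$. The stabilizer $Z_\delta$ depends only on the $R$-orbit of $\delta$. Hence $Z$ is a union of at most $b$ subgroups of index $m$, and so $m\leqslant b$. The action of $G$ on $\Delta/Z$ satisfies the hypotheses with $c-1$ in place of $c$. The $R$-orbits on $\Delta$ therefore have length at most $mb^{c-1}\leqslant b^c$.
\end{proof}

\section{Groups of prime power order}\label{sec:pgroups}

Throughout this section, $G$ is a $p$-group that is a $\D_p$-group on $\Omega$. Choose a maximal subgroup $M$ of $G$ containing a point stabilizer. Then $M$ is normal of index $p$, it has exactly $p$ orbits, and it is the kernel of $G$ on $\Omega/M$. Every element of $G\setminus M$ induces a derangement of $\Omega/M$. Hence it has order $p$, and by Lemma~\ref{lem:quotient}(b) it induces a splitting automorphism of order $p$ of $M$.

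The next lemma rules out the behaviour seen in Example~\ref{ex:maxclass}.

\begin{lemma}\label{lem:abelian}
Every abelian normal subgroup of $G$ has exponent dividing $p$.
\end{lemma}

\begin{proof}
Let $A$ be an abelian normal subgroup, and suppose that $A^p\neq1$. Then $A^p$ is a nontrivial normal subgroup of the $p$-group $G$, so it contains an element $z\in Z(G)$ of order $p$. Since $A$ is abelian, $z=a^p$ for some $a\in A$. Now $z$ is a derangement and $\Fix(a)\subseteq\Fix(z)$. Thus $a$ is a derangement of order $p^2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroup}]
Let $L=M^{p^k}$. By Theorem~\ref{thm:Khukhro}(a), $L$ has class at most $h$. Its centre is characteristic in $M$ and hence normal in $G$, so $\exp(Z(L))$ divides $p$ by Lemma~\ref{lem:abelian}. Lemma~\ref{lem:centre} now shows that $\exp(L)$ divides $p^h$. Consequently $\exp(M)$ divides $p^{h+k}$. All elements of $G\setminus M$ have order $p$, and the theorem follows.
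\end{proof}

Lemma~\ref{lem:abelian} also gives a quick proof of the case $p=3$ of the result of Mann and Praeger, which is needed in Section~\ref{sec:three}.

\begin{lemma}[\cite{MP}]\label{lem:MP}
If $p=3$, then $G$ has exponent $3$.
\end{lemma}

\begin{proof}
Let $y\in M$ and $x\in G\setminus M$. The splitting identities for $x$ and $x^{-1}$ give
\[
y^xy^{x^2}=y^{-1}=y^{x^2}y^x.
\]
Hence $y$ commutes with $y^x$. As $x$ and $y$ were arbitrary, any two elements of $M$ that are conjugate by an element outside $M$ commute. In particular, for $g\in M$ the element $y^g$ commutes with $y^x$ and with $y^{x^2}$, and therefore with $y$. So the normal closure of $y$ in $G$ is abelian, and $y^3=1$ by Lemma~\ref{lem:abelian}.
\end{proof}

\section{Arbitrary transitive groups}\label{sec:general}

\subsection{The case where $O_p(G)$ is transitive}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
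Put $N=O_p(G)$, and note that $P$ is transitive because it contains $N$. Let $t$ be a nonidentity element of $G$ of order coprime to $p$. By Glauberman's lemma (see~\cite[Chapter~3]{Isaacs}), applied to the coprime action of $\langle t\rangle$ on the transitive group $N$, the set $\Fix(t)$ is nonempty and $C_N(t)$ is transitive on it.

Suppose that $G$ is a $\D_p$-group. Then so is $P$. If $|\Fix(t)|\geqslant2$, then by Jordan's theorem some $c\in C_N(t)$ has no fixed point in $\Fix(t)$. In that case $tc$ is a derangement whose order is not $p$. Hence $|\Fix(t)|=1$ for every such $t$, which means that the two-point stabilizers are $p$-groups.

Conversely, suppose that $P$ is a $\D_p$-group and that the two-point stabilizers are $p$-groups. If $g\in G$ is not a $p$-element, then some power $t\neq1$ of $g$ has order coprime to $p$. The set $\Fix(t)$ is a single point and is invariant under $g$, so $g$ is not a derangement. Thus every derangement in $G$ is conjugate to a derangement in $P$, and has order $p$.
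\end{proof}

\subsection{The case where $O_p(G)$ is intransitive}\label{sub:intransitive}

In this subsection, $G$ is a $\D_p$-group on $\Omega$ such that $N=O_p(G)$ is intransitive. Put $\Delta=\Omega/N$. Among the $G$-invariant partitions of $\Omega$ that have at least two parts and are refined by $\Delta$, choose a coarsest one, $\Sigma$. Then $G^\Sigma$ is primitive, and the kernel $K$ of $G$ on $\Sigma$ contains $N$.

By Lemma~\ref{lem:quotient}, $K$ is nilpotent. Its Sylow $p$-subgroup is normal in $G$, and so equals $N$. Thus
\[
K=N\times R,
\]
where $R$ is a normal subgroup of $G$ of order coprime to $p$. If $x\in G$ induces a derangement of $\Sigma$, then $x$ induces splitting automorphisms of order $p$ on $N$ and on $R$. In particular $C_R(x)=1$, so $R$ has class at most $h$ by Theorem~\ref{thm:Higman}.

\begin{lemma}\label{lem:top}
Either $G^\Sigma$ is almost simple, or $R\neq1$, $|\Sigma|=p$ and $G^\Sigma\leqslant\AGL_1(p)$. In both cases $|G:K|$ is $p$-bounded.
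\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quotient}(a) and Theorem~\ref{thm:BT}, we need only consider the case where $G^\Sigma$ is affine. Let $V/K$ be the socle of $G/K$. Every element of $V\setminus K$ induces a derangement of $\Sigma$, so $V/K$ is an elementary abelian $p$-group. If $R=1$, then $V$ is a normal $p$-subgroup of $G$ properly containing $N$, which is impossible. Hence $Z(R)\neq1$.

Since $K$ centralizes $Z(R)$, the group $V/K$ acts on $Z(R)$, and each of its nonidentity elements has trivial centralizer there. When a noncyclic abelian $p$-group acts on a group of order coprime to $p$, the latter is generated by the centralizers of the nonidentity elements of the former. So $V/K$ is cyclic, and $|\Sigma|=p$.
\end{proof}

\begin{lemma}\label{lem:faithful}
The group $R$ is faithful on $\Omega/N$, and $N$ is faithful on $\Omega/R$.
\end{lemma}

\begin{proof}
Suppose that $y\in R$ fixes every $N$-orbit, and let $\alpha\in\Omega$. Then $yu$ fixes $\alpha$ for some $u\in N$. As $y$ and $u$ commute and have coprime orders, $y$ fixes $\alpha$. Hence $y=1$. The second assertion is proved in the same way.
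\end{proof}

\begin{lemma}\label{lem:index}
The index $|G:N|$ is $p$-bounded.
\end{lemma}

\begin{proof}
Let $b=|G:K|$. The orbits of $R$ on $\Delta$ correspond to the orbits of $K$ on $\Omega$, so there are at most $b$ of them. No element of $R$ has order $p$, so every element of $R$ fixes a point of $\Omega$, and hence a point of $\Delta$. Lemma~\ref{lem:cover} gives $|\Delta|\leqslant b^{h+1}$. By Lemma~\ref{lem:faithful},
\[
|G:N|=b|R|\leqslant b\,(b^{h+1})!,
\]
and $b$ is $p$-bounded by Lemma~\ref{lem:top}.
\end{proof}

\begin{lemma}\label{lem:ZN}
We have $\exp(Z(N))\leqslant p+|G:N|$.
\end{lemma}

\begin{proof}
Write $Z=Z(N)$, $e=\exp(Z)$ and $m=|G:N|$. We may assume that $Z\neq1$. Since $N$ has at most $m$ orbits, there are at most $m$ distinct stabilizers $Z_\alpha$ with $\alpha\in\Omega$. They are conjugate in $G$ and have trivial intersection. So $Z$ embeds in a direct power of $Z/Z_\alpha$, and therefore $|Z:Z_\alpha|\geqslant e$. The subgroup $Z_0=\{z\in Z\mid z^p=1\}$ has index $|Z^p|\geqslant e/p$.

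An element of $Z\setminus Z_0$ is not a derangement, so $Z$ is the union of $Z_0$ and the subgroups $Z_\alpha$. Counting elements gives $1\leqslant p/e+m/e$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intransitive}]
The bound on the index is Lemma~\ref{lem:index}. By Lemma~\ref{lem:ZN}, $\exp(Z(N))$ is then $p$-bounded. Since $N$ has a splitting automorphism of order $p$, Lemma~\ref{lem:splitcentre} shows that $\exp(N)$ is $p$-bounded. Finally, $\exp(G)$ divides $|G:N|\exp(N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $O_p(G)$ is transitive, then $n$ is a power of $p$, $O_p(G)\neq1$, and a Sylow $p$-subgroup of $G$ is a $\D_p$-group. Only part~(a) needs proof in this case, and it follows from Theorem~\ref{thm:pgroup}. If $O_p(G)$ is intransitive, then all four parts follow from Theorem~\ref{thm:intransitive}, since the largest divisor of $n$ coprime to $p$ divides $|G:O_p(G)|$.
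\end{proof}

\section{Derangements of order $3$}\label{sec:three}

We keep the notation of Subsection~\ref{sub:intransitive} and take $p=3$. By Lemma~\ref{lem:top} and Theorem~\ref{thm:BT}, either $G^\Sigma$ is $\A_5$ of degree $6$, or $|\Sigma|=3$ and $R\neq1$.

In both cases $\Sigma=\Omega/K$. Indeed, $G/K$ is a $\D_3$-group on $\Omega/K$, and this partition refines $\Sigma$. Every element of $G/K$ of order $2$ or $5$ therefore fixes a $K$-orbit. If $G/K\cong\A_5$, this forces the stabilizer of a $K$-orbit to be the whole dihedral group $\Dih_{10}$ of order $10$. If $G/K\leqslant\Sy_3$, it excludes the regular action of $\Sy_3$.

\begin{lemma}\label{lem:A5}
If $G^\Sigma$ is $\A_5$ of degree $6$, then $K=1$.
\end{lemma}

\begin{proof}
Suppose that $K\neq1$. Choose a normal subgroup $L$ of $G$, contained in $K$, that is maximal subject to $\Omega/L\neq\Sigma$. By maximality, $L$ is the kernel of $G$ on $\Omega/L$. Replacing $G$ by the $\D_3$-group $G^{\Omega/L}$ and $K$ by $K/L$, we may assume that every nontrivial normal subgroup of $G$ contained in $K$ is transitive on each part of $\Sigma$.

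Let $A$ be any minimal normal subgroup of $G$ contained in $Z(K)$. It is an elementary abelian $r$-group for some prime $r$. For $B\in\Sigma$, let $A_B$ be the kernel of $A$ on $B$. The group $W_B=A/A_B$ is regular on $B$, and it is a module for $G_B/K\cong\Dih_{10}$.

Let $t\in G$ induce an element of order $5$ on $\Sigma$, and let $B$ be the unique part fixed by $t$. Every element of $tA$ has order divisible by $5$, so it has a fixed point, which must lie in $B$. Identify $B$ with $W_B$ by choosing a fixed point of $t$ as the origin. Then the elements of $tA$ act on $B$ as the maps $w\mapsto w^t+a$ with $a\in W_B$. All these maps have fixed points, so $t-1$ is surjective on $W_B$. Hence
\begin{equation}\label{eq:five}
C_{W_B}(t)=0.
\end{equation}
In particular, the prime power $|B|$ is congruent to $1$ modulo $5$, and so $|B|\geqslant11$.

If $r\neq3$, then $A$ contains no derangement, so it is the union of the six subgroups $A_B$. This is impossible, as they have index at least $11$. Thus $r=3$ for every choice of $A$, and the nilpotent group $K$ is a $3$-group.

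Let $s$ be an involution in $G$. It fixes exactly two parts $B_1$ and $B_2$ of $\Sigma$. For $a\in C_A(s)$, the element $sa$ has even order and so fixes some point. That point is fixed by both $s$ and $a$, whence $a\in A_{B_1}\cup A_{B_2}$. A group is not the union of two proper subgroups, so we may assume that $C_A(s)\leqslant A_{B_1}$. Since $A=C_A(s)\times[A,s]$, it follows that $s$ acts as $-1$ on $W_{B_1}$. But $s$ inverts the elements of order $5$ in $G_{B_1}/K$, so these elements act trivially on $W_{B_1}$. This contradicts~\eqref{eq:five}.
\end{proof}

The next proof uses a special case of the phenomenon, studied by Cameron, Frankl and Kantor~\cite{CFK}, that transitive groups of degree $3\cdot2^a$ with $a\geqslant2$ contain derangements of $2$-power order. We give a direct argument.

\begin{lemma}\label{lem:A4}
If $|\Sigma|=3$, then $G$ is $\A_4$ of degree $6$.
\end{lemma}

\begin{proof}
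The group $R$ is nontrivial, has class at most $h(3)=2$, and acts faithfully on $\Delta$ with three orbits $\Delta_1,\Delta_2,\Delta_3$. It contains no derangement of $\Delta$. Fix $x\in G$ permuting the three orbits cyclically.

The centre $Z=Z(R)$ is the union of its kernels on the sets $\Delta_i$, which are three proper subgroups of equal index. They all contain the identity, so this index is less than $3$, and hence is $2$. Thus $Z$ embeds in $\mathbb{F}_2^3$ as a nonzero subgroup that is invariant under the cyclic shift and does not contain $(1,1,1)$. It follows that $|Z|=4$, and that each nonidentity element of $Z$ is trivial on exactly one $\Delta_i$ and has no fixed point on the other two. If $R$ acts nontrivially on $\Delta/Z$, the same argument applies to the abelian group that it induces there. In any case $|\Delta_i|\leqslant4$.

Suppose that $R\neq Z$. Then $R$ is nonabelian, so $|\Delta_i|=4$ and $R$ induces a dihedral group of order $8$ on each $\Delta_i$. Take $y\in R$ inducing a $4$-cycle on $\Delta_1$. Then $y^2$ is a nonidentity element of $Z$. After relabelling, we may therefore assume that $y$ also induces a $4$-cycle on $\Delta_2$. Now $y\,y^xy^{x^2}=1$, and the cycle types of these three factors on $\Delta_1$ are the cycle types of $y$ on the three orbits. Comparing signs, we see that $y$ is even on $\Delta_3$. Also $y^2$ is trivial on $\Delta_3$, and $y$ has a fixed point there. Hence $y$ is trivial on $\Delta_3$. If $z\in Z$ is nontrivial on $\Delta_3$, then $yz$ has no fixed point on $\Delta_3$ and induces $4$-cycles on $\Delta_1$ and $\Delta_2$. This is a contradiction. So $R=Z$ is elementary abelian of order $4$, and $|\Delta_i|=2$.

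Suppose next that some $s\in G$ interchanges $\Delta_1$ and $\Delta_2$. Take $z\in R$ that is nontrivial on $\Delta_3$. Then one of $s$ and $sz$ is a derangement of even order, which is impossible. Hence $|G:K|=3$, and $G/R$ is a $3$-group.

If $N\neq1$, then some nonidentity element $u\in N$ is central modulo $R$. By Lemma~\ref{lem:faithful}, $u$ acts nontrivially on $\Omega/R$, and so it induces a derangement of $\Omega/R$. For any nonidentity $y\in R$, the element $uy$ is then a derangement of even order, again a contradiction. Thus $N=1$, and $G=R\rtimes\langle x\rangle\cong\A_4$ has degree $6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The groups in~(a) are $\D_3$-groups by Theorem~\ref{thm:transitive}. The point stabilizers in~(b) have orders $2$ and $10$, and in each case they meet every conjugacy class of elements of order other than $3$. So these groups are also $\D_3$-groups.

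Conversely, let $G$ be a $\D_3$-group. If $O_3(G)$ is transitive, then (a) holds by Theorem~\ref{thm:transitive} and Lemma~\ref{lem:MP}. If it is intransitive, then (b) holds by Lemmas~\ref{lem:A5} and~\ref{lem:A4}.
\end{proof}

\end{document}
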